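\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\yb}{\overline y}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Local exact controllability to the trajectories\\ for fluids with shear-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study incompressible fluids whose viscosity depends pointwise on the rate of strain, in a bounded domain of dimension $N=2$ or $3$ with Dirichlet boundary conditions. Assuming that the boundary, the viscosity law and the external force are analytic, we prove local exact controllability to every strong trajectory, in any time. The control is bounded, has one vanishing component and acts on an arbitrary set of positive measure. The linearized equations form an anisotropic Stokes system. We first prove a weighted observability inequality for its adjoint with a right-hand side, using the equation of the curl and analyticity up to the boundary instead of a Carleman estimate. We then deduce the null controllability of the linear system and conclude by an inverse mapping argument.
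\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain with real-analytic boundary, let $\omega\subset\Omega$ be a measurable set of positive measure and let $T>0$. We put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. The letter $C$ denotes a positive constant that may change from line to line. A function is called analytic on a closed set if it extends to a real-analytic function on a neighborhood of that set.

Polymer solutions, blood and many suspensions become thinner or thicker under shear. The basic model for such fluids, called generalized Newtonian, replaces the constant viscosity of the Navier--Stokes equations by a function of the rate of strain $Dy=\frac12(\nabla y+\nabla y^t)$.

We begin with the function spaces. Let $L^r_\sigma$ be the closure in $L^r(\Omega)^N$ of the divergence-free test fields, let $\PP$ be the Helmholtz projection and let $H=L^2_\sigma$. The norm and the scalar product of $L^2(\Omega)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$. For a bounded interval $I$ and $r\in\{2,6\}$, we set
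\begin{gather*}
X_r(I)=W^{1,r}(I;L^r_\sigma)\cap L^r\big(I;(W^{2,r}\cap W^{1,r}_0)(\Omega)^N\big),\\
V_r=\{y\in W^{2-2/r,r}(\Omega)^N:\ \nabla\cdot y=0,\ y_{|\partial\Omega}=0\}.
\end{gather*}
Then $X_r(I)\subset C(\overline I;V_r)$ and $V_6\subset C^1(\Ob)^N$.

The control system is
\begin{equation}\label{sys}
\begin{cases}
y_t-\nabla\cdot\big(\nu(|Dy|^2)Dy\big)+(y\cdot\nabla)y+\nabla p=f+v\mathbf 1_\omega&\text{in }Q,\\
\nabla\cdot y=0&\text{in }Q,\\
y=0&\text{on }\Sigma,\\
y_{|t=0}=y^0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $f$ is a given force and $v$ is the control. We assume that
\begin{equation}\label{nu}
\nu\text{ is analytic on }[0,\infty),\qquad \nu(s)>0,\qquad \nu(s)+2s\nu'(s)>0\quad(s\ge0).
\end{equation}
The two inequalities are the usual parabolicity conditions. A \emph{trajectory} is a solution $\yb\in X_6(0,T)$ of \eqref{sys} with $v=0$. The question is whether every state close to $\yb(0)$ can be driven exactly to $\yb(T)$. Our main result gives a positive answer.

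\begin{theorem}\label{main}
Assume \eqref{nu}. Let $f\in L^6(Q)^N$ be analytic on $\Ob\times I_*$ for some nonempty open interval $I_*\subset(0,T)$. Let $\yb$ be a trajectory and let $i\in\{1,\dots,N\}$. There exist $\eta,C>0$ such that, for every $y^0\in V_6$ with $\|y^0-\yb(0)\|_{V_6}<\eta$, there is a control $v\in L^\infty(\omega\times(0,T))^N$ with $v_i\equiv0$ for which \eqref{sys} has a unique solution $y\in X_6(0,T)$, and
\[
y(T)=\yb(T),\qquad \|v\|_{L^\infty}+\|y-\yb\|_{X_6(0,T)}\le C\|y^0-\yb(0)\|_{V_6}.
\]
\end{theorem}

\begin{rem}
No smallness, nondegeneracy or analyticity is assumed of $\yb$, and the viscosity need not be close to a constant.
\end{rem}

\begin{rem}
The analyticity of $\partial\Omega$, $\nu$ and $f$ is used in an essential way. We do not know whether the theorem holds for data that are only $C^\infty$. Laws that are singular at $Dy=0$, such as Smagorinsky's $\nu_0+\nu_1|Dy|$, are not covered.
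\end{rem}

Checking \eqref{nu} for some classical laws, we obtain the following.

\begin{cor}
Let $f=0$. Every trajectory of \eqref{sys} is locally exactly reachable, in any time, by $N-1$ bounded scalar controls acting on $\omega$, for
\begin{itemize}
\item the Carreau laws $\nu(s)=\nu_1+\nu_0(1+cs)^{(\gamma-2)/2}$, $\gamma\ge1$;
\item the Powell--Eyring law $\nu(s)=\nu_1+\nu_0\operatorname{arsinh}(\sqrt{cs})/\sqrt{cs}$;
\item the Ladyzhenskaya law $\nu(s)=\nu_0+\nu_1s$, which for $\nu_1=0$ gives the Navier--Stokes equations.
\end{itemize}
Here $\nu_0,c>0$ and $\nu_1\ge0$.
\end{cor}

We now compare this with earlier work. For the Navier--Stokes equations, local exact controllability to the trajectories is proved in \cite{Ima} and \cite{FGIP}. It is obtained with $N-1$ scalar controls in \cite{FGIP2} when the control region reaches the boundary. For an arbitrary open control region and the target $\yb=0$, one component of the control is removed in \cite{CoG} (Stokes system) and \cite{CaG}, and two components in \cite{CL}. Sets of positive measure are considered for the Stokes system in \cite{CSZ}.

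For a viscosity that depends on the \emph{global} quantity $\|\nabla y(t)\|^2$, local null controllability is proved in \cite{FLM}. Controllability to the trajectories is proved in \cite{GT}, under a nondegeneracy condition on $\yb$. The same question for related Ladyzhenskaya--Boussinesq systems is listed as open in \cite{BL}. For a viscosity that depends \emph{pointwise} on the velocity gradient, the closest result is the local null controllability theorem of \cite{CLMT}. To our knowledge, no exact controllability result to general nonzero trajectories was available for such fluids.

In all these works the principal part of the linearized system is the Stokes operator. Around a nonzero trajectory of \eqref{sys} it is instead $z\mapsto-\nabla\cdot(\A(x,t)Dz)+\nabla p$, with an anisotropic tensor $\A$ of order four. The pressure no longer solves a Poisson equation with a lower order source, and the vorticity no longer solves a heat equation. We know of no Carleman estimate for this system. Recall also that elliptic equations of higher order with smooth coefficients may lack unique continuation \cite{Plis}.

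Two steps of our proof, the use of the curl and a splitting of the adjoint state, adapt devices that Gueye \cite{Gueye} used to construct insensitizing controls for the Navier--Stokes equations, building on \cite{Gue}. There the pressure is removed by taking the curl. The boundary information lost in this operation is recovered from global regularity estimates for the Stokes system. Since the curl cannot be applied to an $L^2$ right-hand side, the adjoint state is split into a part that carries this right-hand side and a regular part, and only the latter is analyzed finely. In \cite{Gueye} the equation of the curl is a heat equation, to which a Carleman estimate is applied. Here we read it as an evolution equation in the direction normal to the boundary, and we derive from it analytic bounds up to the boundary.

Several other ideas are borrowed. Observability is deduced from analyticity as in \cite{AEWZ,EMZ}, with the telescoping argument of \cite{Miller}. The treatment of sources on a geometric sequence of time intervals is akin to \cite{LTT}. Tangential analyticity is obtained by the parameter trick of \cite{Ang,EPS}. Analytic vector fields tangent to the boundary are used in \cite{Kom} and, for the Stokes system, in \cite{CKV}.

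Section 2 collects the technical tools. Section 3 contains the observability estimate. The linear control problem is solved in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Technical results}
For symmetric matrices $E$ and $B$, let
\[
\A(E)B=\nu(|E|^2)B+2\nu'(|E|^2)(E:B)E .
\]
This is the derivative of $E\mapsto\nu(|E|^2)E$. It is a symmetric operator, and it is positive definite by \eqref{nu}:
\begin{equation}\label{pos}
\A(E)B:B\ge\min\{\nu(|E|^2),\ \nu(|E|^2)+2|E|^2\nu'(|E|^2)\}\,|B|^2 .
\end{equation}
With $(e_k)$ the canonical basis of $\mathbb R^N$, we write
\[
\mathcal S_Eu=\sum_{k=1}^N\big(\A(E)\partial_kDu\big)e_k,\qquad \mathcal N(y)=-\mathcal S_{Dy}\,y+(y\cdot\nabla)y .
\]
The first equation of \eqref{sys} then reads $y_t+\PP\mathcal N(y)=\PP(f+v\mathbf 1_\omega)$. The linearization of $\mathcal N$ at $\yb$ and its formal adjoint are
\begin{align*}
Lz&=-\nabla\cdot(\A(D\yb)Dz)+(\yb\cdot\nabla)z+(z\cdot\nabla)\yb,\\
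L^*\varphi&=-\nabla\cdot(\A(D\yb)D\varphi)-(\yb\cdot\nabla)\varphi+(\nabla\yb)^t\varphi .
\end{align*}

The first result is maximal regularity for the generalized Stokes system.

\begin{lem}\label{maxreg}
Let $I=(t_0,t_1)$ and let $E$ be a continuous field of symmetric matrices on $\Ob\times\overline I$. Let $\mathcal B(t)$ be a first order differential operator. Suppose either that $r=6$ and $\|\mathcal B(t)u\|_{L^6}\le k(t)\|u\|_{C^1}$ with $k\in L^6(I)$, or that $r=2$ and $\|\mathcal B(t)u\|\le C\|u\|_{H^1}$. Then
\[
u\mapsto\big(u_t+\PP(-\mathcal S_Eu+\mathcal Bu),\ u(t_0)\big)
\]
is an isomorphism from $X_r(I)$ onto $L^r(I;L^r_\sigma)\times V_r$. For zero initial data, the resulting estimate holds on all subintervals of $I$ with the same constant.
\end{lem}
For the principal part see \cite{BP} and \cite{Sol}. The dependence of $E$ on time and the term $\mathcal B$ are handled by the usual perturbation argument on short intervals. The last assertion follows by extending the right-hand side by zero. Since $\yb\in X_6(0,T)$, the lemma applies to $L$ with $r=6$.

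The second result is the propagation of smallness for analytic functions.

\begin{lem}\label{small}
For every $R>0$ there exist $C>0$ and $\theta\in(0,1/2]$, depending only on $\Omega$, $\omega$ and $R$, with the following property. If $\sup_{\Omega}|\partial^\alpha F|\le MR^{|\alpha|}|\alpha|!$ for all $\alpha$, then
\[
\|F\|_{C^1(\Ob)}\le C\|F\|_{L^1(\omega)}^\theta M^{1-\theta}.
\]
\end{lem}
The estimate for the sup norm in a ball is proved in \cite{Ves}; see also \cite{AEWZ}. By its Taylor series, $F$ extends to a fixed neighborhood of $\Ob$ with bounds of the same type. A finite chain of balls therefore gives the estimate in $C^0(\Ob)$, and interpolation with the $C^2$ bound gives the lemma.

\medskip
Next we introduce a family of deformations of the space-time cylinder. Let $\varrho$ solve $-\Delta\varrho=1$ in $\Omega$ with $\varrho=0$ on $\partial\Omega$. It is analytic on $\Ob$ by \cite{MN}, it is positive in $\Omega$, and $\nabla\varrho\ne0$ on $\partial\Omega$ by Hopf's lemma. Near a point $x_0\in\partial\Omega$ we use analytic coordinates $(\xi,\varrho)\in\mathbb R^{N-1}\times\mathbb R$ centered at $x_0$. Vector fields and their derivatives $\nabla u$, $\nabla^2u$ are always expressed by their Cartesian components.

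Let $Z_1,\dots,Z_m$ be the vector fields
\[
\varrho\,e_j\quad(1\le j\le N),\qquad \partial_j\varrho\,e_k-\partial_k\varrho\,e_j\quad(1\le j<k\le N).
\]
They are analytic and tangent to $\partial\Omega$. Those of the first kind span $\mathbb R^N$ at each point of $\Omega$. Those of the second kind preserve $\varrho$ and span the tangent space at each point of $\partial\Omega$. Let $\Phi_a$ be the flow of $\sum a_lZ_l$ at time one. For small $a\in\mathbb C^m$ it is holomorphic in $(a,x)$, for $x$ near $\Ob$. For real $a$ it is a diffeomorphism of $\Ob$.

Given $t_0$ and $0<h\le1$, put $\sigma=(t-t_0)/h$ and
\[
\Theta_{a,b}(x,t)=\big(\Phi_{\sigma a}(x),\ t+b\sigma h\big),\qquad 0\le\sigma\le1 .
\]
In the variables $(x,\sigma)$ this is the map $(x,\sigma)\mapsto(\Phi_{\sigma a}(x),(1+b)\sigma)$, which does not depend on $t_0$ or $h$.

Let $\Theta=\Theta_{a,b}$ and $J=\nabla\Phi_{\sigma a}$. For real $(a,b)$, the chain rule gives
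\begin{equation}\label{chain}
\begin{gathered}
(\nabla u)\circ\Theta=\nabla(u\circ\Theta)J^{-1},\qquad J^t(\nabla p)\circ\Theta=\nabla(p\circ\Theta),\\
u_t\circ\Theta=\frac1{1+b}\Big(\partial_t(u\circ\Theta)-\frac1h\nabla(u\circ\Theta)J^{-1}\sum_la_lZ_l(\Phi_{\sigma a})\Big).
\end{gathered}
\end{equation}
The Piola transform
\begin{equation}\label{piola}
u_{a,b}=(\det J)J^{-1}(u\circ\Theta)
\end{equation}
preserves the divergence-free and Dirichlet conditions, and $u_{a,b}(t_0)=u(t_0)$. Thus it maps $X_r(t_0,t_0+2h)$ into $X_r(t_0,t_0+h)$. Moreover $u_{a,b}\to u$ in the latter space as $(a,b)\to0$, by density of smooth functions.

Let $\delta\in(0,1)$ be small and let $\Delta_\delta\subset\mathbb C^{m+1}$ be the polydisc of radius $\delta$. We say that a function $F$ on $\Omega\times(t_0,t_0+2h)$ belongs to $\mathcal H(\delta,M)$ if the map $(a,b)\mapsto F\circ\Theta_{a,b}$ extends from the real points of $\Delta_\delta$ to a holomorphic map
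\[
\Delta_\delta\to L^2(\Omega\times(0,1);dx\,d\sigma)
\]
with norm at most $M$.

\begin{lem}\label{param}
Let $x_0\in\Ob$. There exist $\delta',C>0$, depending only on $\Omega$, $x_0$ and $\delta$, such that the following holds for all $F\in\mathcal H(\delta,M)$.

(i) If $x_0\in\Omega$, then $F$ extends holomorphically in $(x,\sigma)$ to the polydisc of center $(x_0,1/2)$ and radius $\delta'$, where $|F|\le CM$.

(ii) If $x_0\in\partial\Omega$, then for almost every $\varrho\in(0,\delta')$ the function $F$ extends holomorphically in $(\xi,\sigma)$ to the polydisc $\Pi$ of center $(0,1/2)$ and radius $\delta'$, and
\[
\int_0^{\delta'}\sup_\Pi|F(\cdot,\varrho,\cdot)|^2\,d\varrho\le CM^2 .
\]
If $(a,b)\mapsto F\circ\Theta_{a,b}$ is holomorphic with values in $C(\Ob\times[0,1])$, this extension is continuous on $\Pi\times[0,\delta')$.
\end{lem}

\begin{proof}
Expand the holomorphic map as $\sum_\gamma c_\gamma(x,\sigma)(a,b)^\gamma$, with $\|c_\gamma\|_{L^2}\le M\delta^{-|\gamma|}$. The function $G^*=\sum|c_\gamma|(\delta/2)^{|\gamma|}$ has $L^2$ norm at most $2^{m+1}M$. Hence, for almost every $(x,\sigma)$, the series defines a holomorphic function $G(a,b;x,\sigma)$ on $\Delta_{\delta/2}$, bounded by $G^*(x,\sigma)$. For real $(a,b)$ it equals $F\circ\Theta_{a,b}$ almost everywhere.

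To prove (ii), choose $N-1$ fields of the second kind that are independent at $x_0$, and set the other components of $a$ equal to zero. Then $\Theta_{a,b}$ sends $(\xi',\varrho,\sigma')$ to a point $(\xi,\varrho,\sigma)$ with the same $\varrho$. The Jacobian of $(\xi,\sigma)$ with respect to $(a,b)$ is invertible at $(a,b)=0$, $(\xi',\varrho,\sigma')=(0,0,1/2)$. The implicit function theorem gives
\[
(a,b)=\Gamma(\xi,\sigma;\xi',\varrho,\sigma')\in\Delta_{\delta/2},
\]
where $\Gamma$ is holomorphic, and real for real arguments. Averaging over $(\xi',\sigma')$ in a small real box $K$ centered at $(0,1/2)$, we get, almost everywhere,
\[
F(\xi,\varrho,\sigma)=\frac1{|K|}\int_KG\big(\Gamma(\xi,\sigma;\xi',\varrho,\sigma');\xi',\varrho,\sigma'\big)\,d\xi'd\sigma' .
\]
The right-hand side is holomorphic in $(\xi,\sigma)$ and bounded by the mean of $G^*(\cdot,\varrho,\cdot)$ over $K$. It is continuous if $G$ is. This proves (ii). For (i), argue in the same way with the $N$ fields of the first kind, averaging over all the variables.
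\end{proof}

The last lemma shows that the curl of the equation determines the normal derivatives without reference to the pressure.

\begin{lem}\label{curl}
Let $x_0\in\partial\Omega$. Let $u$, $E$, $G$ be smooth for $x\in\Omega$ near $x_0$ and $t$ in an open interval, with
\[
\nabla\cdot u=0,\qquad \nabla\times(u_t-\mathcal S_Eu-G)=0 .
\]
Then
\begin{equation}\label{normal}
\partial_\varrho\nabla^2u=\Lambda(x,E)\big[\partial_\xi\nabla^2u,\ \partial_t\nabla u,\ \nabla E\otimes\nabla^2u,\ \nabla G\big],
\end{equation}
where $\Lambda(x,E)$ is a linear map whose coefficients are analytic in $x$ near $x_0$ and in the symmetric matrix $E$.
\end{lem}

\begin{proof}
Let $n=\nabla\varrho$ and let $\mathbf m$ be the vector of the coordinate field $\partial_\varrho$, so that $n\cdot\mathbf m=1$. Write $e_j=n_j\mathbf m+\tau_j$. Then $\tau_j\cdot n=0$, so $\tau_j\cdot\nabla$ is a combination of the $\partial_\xi$ with analytic coefficients. Put $q=\nabla^3u(\mathbf m,\mathbf m,\mathbf m)\in\mathbb R^N$. By the symmetry of $\nabla^3u$,
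\begin{equation}\label{third}
\partial_j\partial_k\partial_lu=n_jn_kn_l\,q+(\text{a linear combination of }\partial_\xi\nabla^2u).
\end{equation}
It therefore suffices to compute $q$. Let $q\odot n=\frac12(q\otimes n+n\otimes q)$. Insert \eqref{third} in the curl of the equation and in $\nabla^2(\nabla\cdot u)=0$. This expresses
\[
\mathcal Mq:=\big(n\times(\A(E)(q\odot n))n,\ n\cdot q\big)
\]
as a linear combination of the four arguments in \eqref{normal}.

If $\mathcal Mq=0$, then $(\A(E)(q\odot n))n$ is parallel to $n$, hence orthogonal to $q$. Thus $\A(E)(q\odot n):(q\odot n)=0$, and \eqref{pos} gives $q=0$. So $\mathcal M$ is injective, and its left inverse $(\mathcal M^t\mathcal M)^{-1}\mathcal M^t$ is analytic in $(x,E)$.
\end{proof}

\section{Observability estimate}
From now on we fix an interval $I=(T_0,T_1)$ with
\[
T_1-T_0\le1,\qquad [2T_0-T_1,T_1]\subset I_* .
\]
We consider the adjoint system
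\begin{equation}\label{adj}
\begin{cases}
-\varphi_t+L^*\varphi+\nabla\pi=g,\quad\nabla\cdot\varphi=0&\text{in }\Omega\times I,\\
\varphi=0&\text{on }\partial\Omega\times I.
\end{cases}
\end{equation}
We denote by $\varphi'$ the vector of the components $\varphi_j$ with $j\ne i$.

\begin{theorem}\label{obs}
There exist $s,C>0$ such that, with $\beta(t)=s/(T_1-t)$, every solution $\varphi\in X_2(I)$ of \eqref{adj} with $g\in L^2(I;H)$ satisfies
\begin{equation}\label{obsineq}
\sup_{t\in I}e^{-8\beta(t)}\|\varphi(t)\|\le C\Big(\iint_{\omega\times I}e^{-6\beta}|\varphi'|\,dx\,dt+\int_Ie^{-6\beta}\|g\|\,dt\Big).
\end{equation}
\end{theorem}

The proof has three steps. We first show that $\yb$ is analytic up to the boundary. We then obtain quantitative analytic bounds for $\varphi$ when $g=0$. Finally we split $\varphi$ to allow for $g$.

\subsection{Analyticity of $\yb$}
\begin{prop}\label{anal}
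The trajectory $\yb$ is analytic on $\Ob\times I_*$.
\end{prop}

\begin{proof}
Let $t_*\in I_*$. Choose $t_0$ and $h$ with $t_*=t_0+h/2$ and $[t_0,t_0+2h]\subset I_*$.

\emph{Interior and tangential directions.} By \eqref{chain} and \eqref{piola}, the quantity
\[
\PP\Big[J^t\big(u_t+\mathcal N(u)-f\big)\circ\Theta_{a,b}\Big]
\]
can be written as an expression $\mathcal F(a,b,w)$ in $w=u_{a,b}$. The derivatives $w_t$ and $\nabla^2w$ enter this expression linearly. All the coefficients are analytic functions of $(a,b,x,t,w,\nabla w)$, with $|E|^2$ read as $\sum E_{jk}^2$ for complex $E$. Since $X_6(t_0,t_0+h)\subset C([t_0,t_0+h];C^1(\Ob)^N)$, the map
\[
(a,b,w)\mapsto\big(\mathcal F(a,b,w),\ w(t_0)-\yb(t_0)\big)
\]
is holomorphic from a neighborhood of $(0,0,\yb)$ in $\mathbb C^{m+1}\times X_6$ into $L^6(L^6_\sigma)\times V_6$, all spaces being complexified. Its derivative with respect to $w$ at $(0,0,\yb)$ is $z\mapsto(z_t+\PP Lz,z(t_0))$, which is an isomorphism by Lemma \ref{maxreg}. Hence its zeros near that point form the graph of a holomorphic map $(a,b)\mapsto w(a,b)\in X_6$.

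For small real $(a,b)$, the field $\yb_{a,b}$ is such a zero, because the transformed pressure term is again a gradient. So $w(a,b)=\yb_{a,b}$. By \eqref{chain} and \eqref{piola}, the components of
\[
Y=(\yb,\nabla\yb,\nabla^2\yb)
\]
belong to $\mathcal H(\delta,M)$ for some $\delta$ and $M$. For $\yb$ and $\nabla\yb$ the holomorphic maps take values in continuous functions. Since $t_*$ is arbitrary, Lemma \ref{param}(i) shows that $\yb$ is analytic in $\Omega\times I_*$.

\emph{The normal direction.} Let $x_0\in\partial\Omega$ and write $\zeta=(\xi,\sigma)$. Apply Lemma \ref{curl} with $E=D\yb$ and $G=f-(\yb\cdot\nabla)\yb$. Add the identities that express $\partial_\varrho\yb$ and $\partial_\varrho\nabla\yb$ in terms of $Y$. For $\varrho>0$ we obtain a system
\begin{equation}\label{ck}
\partial_\varrho Y=\Psi(\varrho,\zeta,Y,\partial_\zeta Y).
\end{equation}
The function $\Psi$ is a sum of terms that are constant, linear in $\partial_\zeta Y$, or linear or quadratic in $\nabla^2\yb$. Their coefficients are analytic in $(\varrho,\zeta,\yb,\nabla\yb)$.

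By Lemma \ref{param}(ii), the extension of $(\yb,\nabla\yb)$ to $\Pi\times[0,\delta')$ is continuous. After decreasing $\delta'$, its values stay in a small ball on which these coefficients are holomorphic and bounded. Moreover $\sup_\Pi|Y|\in L^2(0,\delta')$. By Cauchy's estimates, on a smaller polydisc $\Pi'$ the right-hand side of \eqref{ck} is holomorphic in $\zeta$, and its sup norm belongs to $L^1(0,\delta')$. The integrated form of \eqref{ck} holds for real $\zeta$, hence on $\Pi'$. It follows that $Y$ is continuous on $[0,\delta')$ with values in the bounded holomorphic functions on $\Pi'$.

In particular $Y_{|\varrho=0}$ is analytic. The Cauchy--Kovalevskaya theorem provides a solution $Y^\sharp$ of \eqref{ck} with the same value at $\varrho=0$, holomorphic in $(\varrho,\zeta)$ near $(0,(0,1/2))$. We show that $Y=Y^\sharp$ by the classical argument of Ovsyannikov. For $\zeta$ in a small polydisc of radius $R$ and small $\varrho\ge0$, the difference $W=Y-Y^\sharp$ solves
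\[
W(\varrho)=\int_0^\varrho\Big(B_0W+\sum_lB_l\,\partial_{\zeta_l}W\Big)d\varrho',
\]
where the matrices $B_l$ are bounded and holomorphic in $\zeta$. Let $|\cdot|_R$ be the sup norm on the polydisc of radius $R$. Iterate this identity $k$ times, using Cauchy's estimates and decreasing the radius by $R/(2k)$ at each step. This gives
\[
|W(\varrho)|_{R/2}\le\frac{(Ck\varrho)^k}{k!}\sup_{\varrho'\le\varrho}|W(\varrho')|_R\le(eC\varrho)^k\sup_{\varrho'\le\varrho}|W(\varrho')|_R ,
\]
with $C$ independent of $k$. Letting $k\to\infty$, we get $W=0$ for small $\varrho$. Thus $\yb$ is analytic near $(x_0,t_*)$.
\end{proof}

Consequently the coefficients of $L$ and $L^*$ are holomorphic and bounded in a complex neighborhood of $\Ob\times[2T_0-T_1,T_1]$. On this time interval Lemma \ref{maxreg} also applies with $r=2$. By \eqref{pos} and Korn's identity $2\|Du\|^2=\|\nabla u\|^2$, there exist $c,\lambda_0>0$ such that
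\begin{equation}\label{garding}
(L^*u,u)\ge c\|u\|_{H^1}^2-\tfrac12\lambda_0\|u\|^2\qquad(u\in V_2).
\end{equation}
Hence the adjoint system is well posed in the energy space for final data in $H$, and
\begin{equation}\label{energy}
\|\varphi(t)\|\le C\Big(\|\varphi(t')\|+\int_t^{t'}\|g\|\,d\tau\Big)\qquad(t\le t').
\end{equation}

\subsection{Analytic bounds for $\varphi$}
\begin{prop}\label{bounds}
There is $C>0$ with the following property. Let $T_0\le t<t'\le T_1$, and let $\varphi$ solve the adjoint system on $(t,t')$ with $g=0$ and $\varphi(t')\in H$. Then
\begin{equation}\label{analbound}
\sup_\Omega|\partial_x^\alpha\varphi(t)|\le e^{C/(t'-t)}\,C^{|\alpha|}\,|\alpha|!\,\|\varphi(t')\|\qquad(\alpha\in\mathbb N^N).
\end{equation}
\end{prop}

The point is that the radius of analyticity does not shrink as $t'-t\to0$.

\begin{proof}
Let $h=\frac23(t'-t)$. Continue $\varphi$ as a solution down to the time $t'-3h\ge2T_0-T_1$. Reverse time, calling the new variable $t$ again. We obtain a solution of
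\[
u_t+\PP\mathcal Lu=0\quad\text{on }(0,3h),\qquad u(0)=\varphi(t'),
\]
where $\mathcal L$ is $L^*$ with reversed time. We must estimate $u$ at $t_*=3h/2$. We take $t_0=h$, so that $t_*$ corresponds to $\sigma=1/2$. All constants below are independent of $h$ and $t'$. Lemma \ref{maxreg} applied to $tu$, together with \eqref{energy}, gives
\begin{equation}\label{smooth}
\|u\|_{X_2(h,3h)}\le Ch^{-1}\|u(0)\| .
\end{equation}

\emph{Interior and tangential directions.} Compose the equation with $\Theta_{a,b}$, multiply by $J^t$ and apply $\PP$. For real $(a,b)$, the field $w=u_{a,b}$ then solves
\begin{equation}\label{pert}
w_t+\PP\mathcal Lw+\PP\mathcal R_{a,b}w=0\quad\text{on }(h,2h),\qquad w(h)=u(h).
\end{equation}
The differential operator $\mathcal R_{a,b}$ depends holomorphically on $(a,b)$ in a fixed polydisc, and $\mathcal R_{0,0}=0$. By \eqref{chain} and \eqref{piola}, the factor $1/h$ appears only in its terms of order zero and one in $x$. Hence, at each time,
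\begin{equation}\label{R}
\|\mathcal R_{a,b}w\|\le C(|a|+|b|)\big(\|w_t\|+\|w\|_{H^2}+h^{-1}\|w\|_{H^1}\big).
\end{equation}

Let $\lambda=\lambda_0+h^{-2}$ and let $\|\cdot\|_\lambda$ be the norm of $L^2((h,2h);e^{-2\lambda(t-h)}dt;L^2(\Omega))$. Put
\[
[\![w]\!]=\|w_t\|_\lambda+\|\nabla^2w\|_\lambda+h^{-1}\big(\|\nabla w\|_\lambda+\|w\|_\lambda\big).
\]
We claim that
\begin{equation}\label{wmr}
[\![z]\!]\le C\|z_t+\PP\mathcal Lz\|_\lambda\qquad\text{if }z\in X_2(h,2h),\ z(h)=0 .
\end{equation}
Indeed, let $F=z_t+\PP\mathcal Lz$. The field $z^\lambda=e^{-\lambda(t-h)}z$ solves
\[
z^\lambda_t+\lambda z^\lambda+\PP\mathcal Lz^\lambda=e^{-\lambda(t-h)}F .
\]
Multiplying by $z^\lambda$ and using \eqref{garding}, we get $\lambda\|z\|_\lambda+\lambda^{1/2}\|\nabla z\|_\lambda\le C\|F\|_\lambda$. We can then move $\lambda z^\lambda$ to the right-hand side and apply Lemma \ref{maxreg}. This proves \eqref{wmr}.

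In terms of $z=w-u$, problem \eqref{pert} reads
\[
z_t+\PP\mathcal Lz+\PP\mathcal R_{a,b}z=-\PP\mathcal R_{a,b}u,\qquad z(h)=0 .
\]
By \eqref{R} and \eqref{wmr}, it is uniquely solvable in $X_2(h,2h)$ by a Neumann series for $(a,b)\in\Delta_\delta$, with $\delta$ independent of $h$. The solution is holomorphic in $(a,b)$, and $[\![w]\!]\le C[\![u]\!]$. For real $(a,b)$ it coincides with $u_{a,b}$, by uniqueness. Removing the weight costs a factor $e^{\lambda h}\le Ce^{1/h}$, and this also absorbs negative powers of $h$. In view of \eqref{smooth}, the components of $Y=(u,\nabla u,\nabla^2u)$ belong to $\mathcal H(\delta,M)$ with $M=e^{C/h}\|u(0)\|$.

Lemma \ref{param}(i) and Cauchy's estimates now give \eqref{analbound} near each point of $\Omega$. In particular $u$ is smooth in $\Omega$ near the time $t_*$.

\emph{The normal direction.} Let $x_0\in\partial\Omega$. Fix a real $\xi$ in the polydisc of radius $\delta'/2$, and let $|\cdot|_*$ denote the norm of $L^2(0,\delta')$ in the variable $\varrho$, at this $\xi$ and at $t=t_*$. For $\gamma=(\gamma',k)\in\mathbb N^{N-1}\times\mathbb N$, write
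\[
\partial^\gamma=\partial_\xi^{\gamma'}\partial_t^k,\qquad[\gamma]=|\gamma'|+2k .
\]
Lemma \ref{param}(ii) and Cauchy's estimates give
\[
|\partial^\gamma Y|_*\le CM\,\gamma'!\,k!\,(2/\delta')^{|\gamma'|+k}h^{-k}.
\]
Since $k!\,h^{-k}\le(2k)!\,h^{-k}/k!\le(2k)!\,e^{1/h}$, we deduce that for every $B\ge\max(1,2/\delta')$,
\begin{equation}\label{base}
|\partial^\gamma Y|_*\le M'B^{[\gamma]}[\gamma]!,\qquad M'=CMe^{1/h}.
\end{equation}

To a component $Y_l$ of $Y$ we assign the order $d_l=0$, $1$ or $2$, according as it belongs to $u$, $\nabla u$ or $\nabla^2u$. Apply Lemma \ref{curl} with $E$ equal to $D\yb$ in reversed time, and with $G$ the lower order part of $-\mathcal Lu$. It follows that each $\partial_\varrho Y_l$ is a finite sum of terms
\begin{equation}\label{terms}
\mathsf c(\xi,\varrho,t)\,\partial^\iota Y_{l'},\qquad[\iota]\le2,\qquad[\iota]+d_{l'}\le d_l+1 .
\end{equation}
The coefficients satisfy $|\partial^\mu\mathsf c|\le CR^{|\mu|}|\mu|!$ for all derivatives $\partial^\mu$ in $(\varrho,\xi,t)$, with $C$ and $R$ independent of $h$. Fix $B\ge\max(1,2/\delta',2R)$. We prove by induction on $j$ that, for a suitable $A\ge B$,
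\begin{equation}\label{ind}
|\partial_\varrho^j\partial^\gamma Y_l|_*\le M'A^jB^{[\gamma]}(j+[\gamma]+d_l)!\qquad\text{for all }\gamma,\ l .
\end{equation}

The case $j=0$ follows from \eqref{base}. Assume \eqref{ind} up to the rank $j$, and apply $\partial_\varrho^j\partial^\gamma$ to a term \eqref{terms}. Set
\[
\ell=j+|\gamma|,\qquad K=j+1+[\gamma]+d_l\ge\ell .
\]
In the Leibniz formula, consider the terms in which $r$ derivatives fall on $\mathsf c$. Their binomial coefficients add up to $\binom\ell r$. By the induction hypothesis and $A\ge B$, the factor containing $Y_{l'}$ is at most $M'A^jB^{[\gamma]+2-r}(K-r)!$. Since $\binom\ell r\,r!\,(K-r)!\le K!$, we obtain
\[
|\partial_\varrho^{j+1}\partial^\gamma Y_l|_*\le C_1M'A^jB^{[\gamma]+2}K!\sum_{r\ge0}(R/B)^r\le2C_1B^2\,M'A^jB^{[\gamma]}K!,
\]
where $C_1$ depends only on the coefficients. So \eqref{ind} holds with $A=\max(B,2C_1B^2)$.

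Take $k=0$ and $d_l=0$ in \eqref{ind}, and use $H^1(0,\delta')\subset L^\infty(0,\delta')$. This gives \eqref{analbound} near $x_0$ in the coordinates $(\xi,\varrho)$. Bounds of this form are preserved by an analytic change of coordinates. A finite covering of $\Ob$ ends the proof.
\end{proof}

\subsection{Splitting of $\varphi$ and conclusion}
Let first $g=0$ on $(t,t')$. Because $\partial_i\varphi_i=-\sum_{j\ne i}\partial_j\varphi_j$ and $\varphi_i=0$ on $\partial\Omega$, Poincar\'e's inequality in the direction $e_i$ gives $\|\varphi(t)\|\le C\|\varphi'(t)\|_{C^1(\Ob)}$. Proposition \ref{bounds} and Lemma \ref{small} then yield
\[
\|\varphi(t)\|\le e^{C/(t'-t)}\|\varphi'(t)\|_{L^1(\omega)}^\theta\|\varphi(t')\|^{1-\theta}.
\]
Let $m_0=(1-\theta)/\theta\ge1$. By Young's inequality, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{interp}
\|\varphi(t)\|\le\varepsilon\|\varphi(t')\|+e^{C/(t'-t)}\varepsilon^{-m_0}\|\varphi'(t)\|_{L^1(\omega)} .
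\end{equation}

Now let $\varphi$ and $g$ be as in Theorem \ref{obs}. Put
\[
\kappa=1+\frac1{20m_0}\le\frac{21}{20},\qquad t_k=T_1-(T_1-T_0)\kappa^{-k},\qquad I_k=(t_k,t_{k+1}),
\]
for $k\ge0$, and
\[
h_k=t_{k+1}-t_k,\qquad O_k=\iint_{\omega\times I_k}|\varphi'|\,dx\,dt,\qquad g_k=\int_{I_k}\|g\|\,dt .
\]

Estimate \eqref{interp} cannot be applied to $\varphi$, since $g$ is only square integrable. Following \cite{Gueye}, we write $\varphi=\widetilde\varphi+\widehat\varphi$ on $I_k$. Here $\widetilde\varphi$ solves the adjoint system with right-hand side $g$ and $\widetilde\varphi(t_{k+1})=0$, while $\widehat\varphi$ solves it with zero right-hand side and $\widehat\varphi(t_{k+1})=\varphi(t_{k+1})$. By \eqref{energy}, for $t\in I_k$,
\[
\|\widetilde\varphi(t)\|\le Cg_k,\qquad\|\varphi(t_k)\|\le C\|\widehat\varphi(t)\|+Cg_k .
\]
Apply \eqref{interp} to $\widehat\varphi$ with $t'=t_{k+1}$, and use $\|\widehat\varphi'(t)\|_{L^1(\omega)}\le\|\varphi'(t)\|_{L^1(\omega)}+Cg_k$. Average over $t\in(t_k,t_k+h_k/2)$ and replace $\varepsilon$ by $\varepsilon/C$. We find $C_0>0$ such that, for all $k$ and all $\varepsilon\in(0,1)$,
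\begin{equation}\label{step}
\|\varphi(t_k)\|\le\varepsilon\|\varphi(t_{k+1})\|+e^{C_0/h_k}\varepsilon^{-m_0}(O_k+g_k).
\end{equation}

Let $\rho_k=e^{-7\beta(t_k)}$, so that $\rho_{k+1}=\rho_k^\kappa$. Since $h_k=(1-1/\kappa)(T_1-t_k)$, we can fix $s$ so large that $e^{C_0/h_k}\le\rho_k^{-1/20}$ for all $k$. Take $\varepsilon=\frac12\rho_k^{\kappa-1}$ in \eqref{step} and multiply by $\rho_k$. As $m_0(\kappa-1)=1/20$, this gives
\[
\rho_k\|\varphi(t_k)\|\le\tfrac12\rho_{k+1}\|\varphi(t_{k+1})\|+2^{m_0}\rho_k^{9/10}(O_k+g_k).
\]
The series $\sum\rho_k\|\varphi(t_k)\|$ converges, because $\varphi\in C(\overline I;H)$. Summing over $k$, we therefore obtain
\begin{equation}\label{sum}
\sum_{k\ge0}\rho_k\|\varphi(t_k)\|\le2^{m_0+1}\sum_{k\ge0}\rho_k^{9/10}(O_k+g_k).
\end{equation}

On $I_k$ we have $\beta(t_k)\le\beta\le\frac{21}{20}\beta(t_k)$. Hence
\[
\rho_k^{9/10}\le e^{-6\beta}\qquad\text{and}\qquad e^{-8\beta}\le\rho_{k+1}\qquad\text{on }I_k .
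\]
By the first inequality, the right-hand side of \eqref{sum} is bounded by that of \eqref{obsineq}. By the second one and \eqref{energy},
\[
e^{-8\beta(t)}\|\varphi(t)\|\le C\big(\rho_{k+1}\|\varphi(t_{k+1})\|+\rho_k^{9/10}g_k\big)\qquad(t\in I_k).
\]
Together with \eqref{sum}, this proves Theorem \ref{obs}.\qed

\section{Null controllability of the linear system}
We now consider
\begin{equation}\label{lin}
z_t+\PP Lz=F+\PP(v\mathbf 1_\omega)\quad\text{on }I,\qquad z(T_0)=z^0 .
\end{equation}
With $\beta$ as in Theorem \ref{obs}, we introduce the spaces
\begin{align*}
\mathcal G=\big\{(F,z^0):\ &e^{8\beta}F\in L^6(I;L^6_\sigma),\ z^0\in V_6\big\},\\
\mathcal E=\big\{(z,v):\ &e^{4\beta}z\in X_6(I),\ e^{6\beta}v\in L^\infty(\omega\times I)^N,\ v_i\equiv0,\\
&e^{8\beta}\big(z_t+\PP Lz-\PP(v\mathbf 1_\omega)\big)\in L^6(I;L^6_\sigma)\big\}.
\end{align*}
Each is a Banach space for the sum of the norms in its definition.

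\begin{rem}\label{zero}
Multiplication by $e^{-4\beta}$ is bounded on $X_6(I)$, and $e^{-4\beta}$ vanishes at $T_1$. Thus $(z,v)\in\mathcal E$ implies $z\in X_6(I)$ and $z(T_1)=0$.
\end{rem}

\begin{prop}\label{linear}
For every $(F,z^0)\in\mathcal G$ there exists $(z,v)\in\mathcal E$ satisfying \eqref{lin}.
\end{prop}

\begin{proof}
For $\varphi\in X_2(I)$, write $g_\varphi=-\varphi_t+\PP L^*\varphi$. By Theorem \ref{obs}, the linear form
\[
\big(e^{-6\beta}g_\varphi,\ e^{-6\beta}\varphi'_{|\omega\times I}\big)\longmapsto(z^0,\varphi(T_0))+\int_I(F,\varphi)\,dt
\]
is well defined and bounded on a subspace of $L^2(I;H)\times L^1(\omega\times I)^{N-1}$. The Hahn--Banach theorem gives $z$ and $v$ such that $e^{6\beta}z\in L^2(I;H)$, $e^{6\beta}v\in L^\infty(\omega\times I)^N$, $v_i\equiv0$ and
\begin{equation}\label{transp}
\int_I(z,g_\varphi)\,dt=(z^0,\varphi(T_0))+\int_I(F+v\mathbf 1_\omega,\varphi)\,dt\qquad\forall\varphi\in X_2(I).
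\end{equation}
Let $\widetilde z\in X_6(I)$ be the solution of \eqref{lin} for this control. Integration by parts shows that $\widetilde z$ satisfies \eqref{transp} whenever $\varphi(T_1)=0$. For such $\varphi$, the function $g_\varphi$ ranges over all of $L^2(I;H)$, by Lemma \ref{maxreg}. Hence $z=\widetilde z$.

It remains to check the weighted regularity. For $j\in\{4,5\}$, the field $z_j=e^{j\beta}z$ solves
\begin{equation}\label{boot}
\partial_tz_j+\PP Lz_j=e^{j\beta}\big(F+\PP(v\mathbf 1_\omega)\big)+j\beta'e^{-\beta}\,e^{(j+1)\beta}z
\end{equation}
on $(T_0,T')$ for every $T'<T_1$, with initial value in $V_6$. The function $\beta'e^{-\beta}$ is bounded. For $j=5$, the right-hand side of \eqref{boot} is thus in $L^2(I;H)$. Lemma \ref{maxreg} gives
\[
z_5\in X_2(I)\subset L^\infty(I;H^1(\Omega)^N)\subset L^6(\Omega\times I)^N .
\]
For $j=4$, the right-hand side is then in $L^6(I;L^6_\sigma)$, and so $z_4\in X_6(I)$. Therefore $(z,v)\in\mathcal E$.
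\end{proof}

\section{Local exact controllability of the nonlinear system}
We use the Lyusternik--Graves theorem \cite{Graves} in the following form.

\begin{theorem}\label{graves}
Let $\mathcal A:\mathcal E\to\mathcal G$ be a $C^1$ map between Banach spaces, with $\mathcal A(0)=0$ and $\mathcal A'(0)$ onto. There exist $\eta,C>0$ such that every $\mathbf g\in\mathcal G$ with $\|\mathbf g\|_{\mathcal G}<\eta$ is of the form $\mathcal A(\mathbf e)$, with $\|\mathbf e\|_{\mathcal E}\le C\|\mathbf g\|_{\mathcal G}$.
\end{theorem}

We apply it to the spaces of Section 4 and to
\[
\mathcal A(z,v)=\Big(z_t+\PP\big(\mathcal N(\yb+z)-\mathcal N(\yb)-v\mathbf 1_\omega\big),\ z(T_0)\Big).
\]

\begin{prop}\label{C1}
The map $\mathcal A$ belongs to $C^1(\mathcal E;\mathcal G)$, and
\[
\mathcal A'(0)(z,v)=\big(z_t+\PP Lz-\PP(v\mathbf 1_\omega),\ z(T_0)\big).
\]
\end{prop}

\begin{proof}
The linear map in the statement is bounded from $\mathcal E$ to $\mathcal G$ by the definition of $\mathcal E$. It remains to study $\mathcal N(\yb+z)-\mathcal N(\yb)-Lz$.

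The expression $\mathcal N(y)$ is affine in $\nabla^2y$, with coefficients that are smooth functions of $(y,\nabla y)$. The map $y\mapsto(y,\nabla y)$ is bounded from $X_6(I)$ to $C(\Ob\times\overline I)$. Hence $\mathcal N$ is of class $C^\infty$ from $X_6(I)$ to $L^6(\Omega\times I)^N$. Its derivatives involve no differentiation in time, so functions of $t$ can be moved inside them. With $Z=e^{4\beta}z$, Taylor's formula gives
\[
e^{8\beta}\big(\mathcal N(\yb+z)-\mathcal N(\yb)-Lz\big)=\int_0^1(1-\tau)\,\mathcal N''\big(\yb+\tau e^{-4\beta}Z\big)(Z,Z)\,d\tau .
\]
The right-hand side is a smooth function of $Z\in X_6(I)$ with values in $L^6(\Omega\times I)^N$. It vanishes to second order at $Z=0$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $(0,T_0)$ we take $v=0$. The map $y\mapsto(y_t+\PP\mathcal N(y),y(0))$ is smooth on $X_6(0,T_0)$, and its derivative at $\yb$ is an isomorphism by Lemma \ref{maxreg}. By the inverse function theorem, for $y^0$ close to $\yb(0)$ there is a solution $y\in X_6(0,T_0)$ of \eqref{sys} with
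\[
\|y-\yb\|_{X_6(0,T_0)}+\|y(T_0)-\yb(T_0)\|_{V_6}\le C\|y^0-\yb(0)\|_{V_6}.
\]

By Propositions \ref{linear} and \ref{C1}, $\mathcal A'(0)$ is onto. If $\|y^0-\yb(0)\|_{V_6}$ is small enough, Theorem \ref{graves} gives $(z,v)\in\mathcal E$ with
\[
\mathcal A(z,v)=\big(0,\ y(T_0)-\yb(T_0)\big),\qquad\|(z,v)\|_{\mathcal E}\le C\|y^0-\yb(0)\|_{V_6}.
\]
We set $y=\yb+z$ on $I$. By Remark \ref{zero}, $y(T_1)=\yb(T_1)$. On $(T_1,T)$ we take $v=0$ and $y=\yb$. The three pieces match at $T_0$ and $T_1$, so $y\in X_6(0,T)$ solves \eqref{sys}. It satisfies $y(T)=\yb(T)$ and the announced estimate, and $v_i\equiv0$.

Finally, let $y_1,y_2\in X_6(0,T)$ be two solutions with the same data. Their difference solves a linear system of the type in Lemma \ref{maxreg}, with $r=6$, $E=Dy_1$, $k=C(1+\|y_2\|_{W^{2,6}})$ and zero data. Hence $y_1=y_2$.
\end{proof}

\end{document}
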